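\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zodd}{\Z_{\mathrm{odd}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Breathers on the necklace graph]{An elementary construction of Klein-Gordon breathers on the necklace graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maier, Reichel and Schneider proved that the equation
$$
\partial_t^2u-\partial_x^2u+\alpha u=\pm|u|^{p-1}u
$$
on the necklace graph with Kirchhoff conditions has infinitely many breathers of class $H^2$ for all $p>1$ and $\alpha\geq0$. We give a short and elementary proof. On time-antiperiodic functions the Green's function of the wave operator is an explicit sum of four square waves, and so it is bounded and decays exponentially. Given such a kernel, existence follows from weak compactness and dominated convergence, and regularity follows from the chain rule. No spectral theory, embedding theorem, minimax principle or concentration compactness lemma is needed. The proof covers all $\alpha\in\R$ and produces exponentially localized solutions.
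\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is the equation
\begin{equation}\label{waveeq}
\partial_t^2u-\partial_x^2u+\alpha u=\pm|u|^{p-1}u,\qquad p\in(1,\infty),
\end{equation}
posed on the necklace graph $\Gamma$ with continuity and Kirchhoff conditions at the vertices. This graph is an infinite chain in which single edges alternate with pairs of parallel edges (the upper and lower semicircles), all of length $\pi$. A breather is a nonzero real solution which is periodic in time and localized in space.

\medskip

For wave equations with periodic coefficients on the line, breathers were found by Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS} through spatial dynamics, and by Hirsch and Reichel \cite{HR} through variational methods. On the necklace graph, Maier \cite{Maier} constructed small breathers of the cubic equation for $\alpha$ near special values. Maier, Reichel and Schneider \cite{MRS} then obtained infinitely many breathers for both signs, all $p>1$ and all $\alpha\geq0$.

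\medskip

Our aim is a simple proof of their result, \cite[Theorem~1.1]{MRS}, which is contained in the following statement. We write $\T=\R/4\pi\Z$. Sobolev spaces are understood edge by edge, and the index $c$ indicates continuity at the vertices, cf.\ Section~\ref{sec:graph}.

\begin{thm}\label{main}
Let $p\in(1,\infty)$ and $\alpha\in\R$, and fix either sign in \eqref{waveeq}. For every odd integer $\kappa>160\pi|\alpha|$ there is a nonzero real weak solution
$$
u\in H^1_c(\Gamma\times\T)\cap H^2(\Gamma\times\T)
$$
of \eqref{waveeq} which is $\frac{2\pi}{\kappa}$-antiperiodic in time and takes the same values on the upper and lower semicircles. It satisfies \eqref{waveeq} almost everywhere, and the vertex conditions \eqref{cont}, \eqref{kirchhoff} for almost all $t\in\T$. All these solutions are $2\pi$-antiperiodic in time, and infinitely many of them are distinct.
\end{thm}

The solutions also decay exponentially in space (Remark~\ref{decay}), whereas in \cite{MRS} localization is obtained in the sense of integrability. The notion of weak solution is the same as there.

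\begin{definition}\label{def_weak}
A weak solution of \eqref{waveeq} is a function $u\in H^1_c(\Gamma\times\T)$ such that, for all $\phi\in H^1_c(\Gamma\times\T)$,
$$
\int_{\Gamma\times\T}\bigl(\partial_xu\,\partial_x\phi-\partial_tu\,\partial_t\phi+\alpha u\phi\mp|u|^{p-1}u\phi\bigr)\,d(x,t)=0.
$$
\end{definition}

The proof in \cite{MRS} takes place in the form domain of the Klein-Gordon operator. This space is described by the Bloch transform and embedded into $L^q$ by eigenfunction bounds and interpolation. A critical point of the strongly indefinite action is found with the generalized Nehari manifold \cite{pankov,SW} and a concentration compactness lemma, which needs a second Hilbert space. Regularity comes from a bootstrap with difference quotients. Henninger, Ohrem and Reichel \cite{HOR} extended this scheme to perturbed periodic media on the line and shortened the proof that Palais-Smale sequences are bounded. For a related Maxwell problem, Ohrem \cite{Ohrem} replaced the Nehari manifold by a dual mountain pass argument. Both papers still use a spectral representation, embeddings of the form domain and, in the periodic case, concentration compactness.

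\medskip

We replace all of this by one observation: the inverse of the wave operator has the bounded, exponentially decaying kernel \eqref{G}. An operator with such a kernel turns weak convergence into bounded pointwise convergence, and this is all the compactness we need. It also makes the solutions bounded from the start, so the size of $p$ plays no role. Only textbook real analysis is used. We do not discuss the ground state property or the more general nonlinearities that are mentioned in \cite{MRS} alongside the main theorem.

\medskip

Several ingredients are borrowed. The restriction to symmetric functions and half-integer frequencies is due to Maier \cite{Maier}, who noted that the monodromy matrix has trace $-\frac52$ at all these frequencies. Explicit decaying modes for step potentials appear in \cite{KR}. From \cite{MRS} we take the parameter $\kappa$, its use for multiplicity, and the idea of gaining regularity in time first. For a string of finite length, an explicit inverse of the wave operator goes back to Lovicarov\'a \cite{Lov}, and its combination with a dual variational principle to Br\'ezis, Coron and Nirenberg \cite{BCN}. Mandel and Scheider \cite{MS} used duality to find breathers when the nonlinearity has a decaying coefficient. This is the situation in Step~1 of the proof of Theorem~\ref{integral}, and the test function in Lemma~\ref{lem_K} is chosen as in their paper. A lower order term is absorbed by a Neumann series also in \cite{Ohrem}. Finally, localized solutions were obtained as limits of translated solutions of compact problems by Rabinowitz \cite{Rab} and Pankov \cite{pankov}. They use long periods where we use slowly decaying weights.

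\medskip

Section~\ref{sec:graph} fixes the notation, and Section~\ref{sec:green} computes the Green's function. The existence part of Theorem~\ref{main} is proved in Section~\ref{sec:existence} and the regularity part in Section~\ref{sec:regularity}.

\section{The periodic necklace graph}\label{sec:graph}

The vertices of $\Gamma$ are the points of $\pi\Z$. For $n\in\Z$, one edge joins $2n\pi$ to $(2n+1)\pi$, and two edges join $(2n+1)\pi$ to $(2n+2)\pi$. Each edge carries the coordinate $x$ of the interval between its endpoints.

\subsection*{Function spaces and Kirchhoff conditions}
The space $H^k(\Gamma\times\T)$ is the $\ell^2$-sum of the spaces $H^k(e\times\T)$ over all edges $e$, and $H^k(\Gamma)$ is defined likewise. At a vertex $\xi$, let $u_0$ denote the restriction of $u$ to the adjacent single edge and $u_\pm$ its restrictions to the adjacent semicircles. The vertex conditions, understood in the sense of traces, are
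\begin{align}
u_0(\xi,t)&=u_+(\xi,t)=u_-(\xi,t),\label{cont}\\
\partial_xu_0(\xi,t)&=\partial_xu_+(\xi,t)+\partial_xu_-(\xi,t).\label{kirchhoff}
\end{align}
The functions in $H^1(\Gamma\times\T)$ which satisfy \eqref{cont} at every vertex form the space $H^1_c(\Gamma\times\T)$.

\subsection*{Symmetric functions}
We identify functions on $\Gamma$ satisfying $u_+=u_-$ with functions on $\R$. Let $\rho(x)$ count the edges over $x$:
$$
\rho=1\ \text{ on }[2n\pi,(2n+1)\pi),\qquad \rho=2\ \text{ on }[(2n+1)\pi,(2n+2)\pi).
$$
Integration over $\Gamma$ becomes integration against $\rho\,dx$, and the vertex conditions say that $u$ and $\rho\,\partial_xu$ do not jump at $\pi\Z$. Derivatives in $x$ are always taken on the edges.

We denote the points of $X=\R\times\T$ by $z=(x,t)$ and $\zeta=(y,s)$, and equip $X$ with the measure $dz=\rho(x)\,dx\,dt$. The real spaces $L^q=L^q(X)$, their norms $\|\cdot\|_q$ and the pairing $\langle f,g\rangle=\int_Xfg\,dz$ refer to this measure. The Fourier coefficients in time are
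$$
\hat f_\mu(x)=\frac1{4\pi}\int_\T f(x,t)e^{-i\mu t}\,dt,\qquad\mu\in\tfrac12\Z.
$$

\subsection*{Kernels}
Throughout the paper $\beta=\frac1{20}$.

\begin{definition}\label{def_kernel}
A Borel function $K:X\times X\to\R$ is an admissible kernel if $K(z,\zeta)=K(\zeta,z)$, if $K$ is unchanged when $x$ and $y$ are both shifted by $2\pi$, and if $|K(z,\zeta)|\leq Ce^{-\beta|x-y|}$ for some constant $C$.
\end{definition}

We use the same letter for the operator $Kf(z)=\int_XK(z,\zeta)f(\zeta)\,d\zeta$. By the inequalities of H\"older and Young, $Kf$ is defined at every point for $f\in L^q$, and
\begin{equation}\label{young}
\sup_X|Kf|+\|Kf\|_q\leq C\|f\|_q,\qquad 1\leq q\leq\infty.
\end{equation}

\section{Green's function of the Klein-Gordon operator}\label{sec:green}

\subsection{A single frequency}
Consider the step functions
$$
a(x)=2^{-\lfloor\frac{x}{2\pi}+\frac12\rfloor},\qquad b(x)=2^{\lfloor\frac{x}{2\pi}\rfloor}.
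$$
They satisfy $\rho ab=1$ and, since $\frac{\log2}{2\pi}>2\beta$,
\begin{equation}\label{ab}
a(x)b(y)\leq2e^{-2\beta(x-y)}\qquad\text{for }x\geq y.
\end{equation}
For $\mu\in\Z+\frac12$ we set
$$
G_\mu(x,y)=G_\mu(y,x)=\frac{a(x)b(y)}{\mu}\cos(\mu x)\sin(\mu y)\qquad\text{for }x\geq y,
$$
and $G_\mu f(x)=\int_\R G_\mu(x,y)f(y)\rho(y)\,dy$.

\begin{lem}\label{lem_mode}
Let $\mu\in\Z+\frac12$ and $f\in L^2(\R;\mathbb C)$. Then $v=G_\mu f$ lies in $H^2(\Gamma)$, satisfies the vertex conditions and solves $-v''-\mu^2v=f$. With $C$ independent of $\mu$,
\begin{equation}\label{mode_est}
|\mu|\,\|v\|_{L^2}+\|v'\|_{L^2}\leq C\|f\|_{L^2}.
\end{equation}
Moreover, $G_\mu(-\eta''-\mu^2\eta)=\eta$ for all $\eta\in C_c^\infty(0,\pi)$.
\end{lem}

\begin{proof}
The functions $\psi=a\cos(\mu x)$ and $\chi=b\sin(\mu x)$ solve $v''+\mu^2v=0$ on each edge. Because $\rho ab=1$,
$$
\rho\psi'=-\frac{\mu\sin(\mu x)}{b},\qquad\rho\chi'=\frac{\mu\cos(\mu x)}{a},\qquad\rho(\psi\chi'-\psi'\chi)=\mu.
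$$
Now $a$ jumps only at odd multiples of $\pi$, where $\cos(\mu x)=0$, and $b$ jumps only at even multiples of $\pi$, where $\sin(\mu x)=0$. Hence $\psi,\chi,\rho\psi',\rho\chi'$ are continuous on $\R$. By definition and by differentiation,
\begin{align*}
\mu v(x)&=\psi(x)\int_{-\infty}^x\chi f\rho\,dy+\chi(x)\int_x^\infty\psi f\rho\,dy,\\
\mu v'(x)&=\psi'(x)\int_{-\infty}^x\chi f\rho\,dy+\chi'(x)\int_x^\infty\psi f\rho\,dy.
\end{align*}
So $v$ and $\rho v'$ are continuous, and one more differentiation gives $v''=-\mu^2v-f$. By \eqref{ab}, both $|\mu v|$ and $|v'|$ are at most $4e^{-2\beta|\cdot|}*|f|$, which proves \eqref{mode_est}. Finally, for $f=-\eta''-\mu^2\eta$ the two integrals above equal $\rho(\chi'\eta-\chi\eta')$ and $\rho(\psi\eta'-\psi'\eta)$, so that $v=\eta$.
\end{proof}

\subsection{Summation over the frequencies}
Fix an odd $\kappa\in\N$ and let $\Lambda=\frac\kappa2\Zodd\subset\Z+\frac12$. These are exactly the frequencies of $\frac{2\pi}\kappa$-antiperiodic functions. Since $a$ and $b$ do not depend on $\mu$, the kernels $G_\mu$ can be summed by means of the square wave
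$$
S(\theta)=\sgn\sin\frac{\kappa\theta}2=\frac\kappa\pi\sum_{\mu\in\Lambda}\frac{\sin(\mu\theta)}\mu,
$$
where the series converges in $L^2(\T)$. For $x\geq y$ define
\begin{equation}\label{G}
G(z,\zeta)=G(\zeta,z)=\frac{a(x)b(y)}{16\kappa}\sum_{\sigma,\tau\in\{\pm1\}}S\bigl(y+\sigma x+\tau(t-s)\bigr).
\end{equation}
This is consistent at $x=y$, because the sum is even in $t-s$.

\begin{lem}\label{lem_G}
The kernel $G$ is admissible, and $|G(z,\zeta)|\leq\frac1{2\kappa}e^{-2\beta|x-y|}$. If $f\in L^2$ and $u=Gf$, then
\begin{equation}\label{modes}
\hat u_\mu=G_\mu\hat f_\mu\ \text{ for }\mu\in\Lambda,\qquad\hat u_\mu=0\ \text{ for }\mu\notin\Lambda.
\end{equation}
\end{lem}

\begin{proof}
The bound follows from \eqref{ab} and $|S|\leq1$. Shifting $x$ and $y$ by $2\pi$ preserves $a(x)b(y)$ and changes the arguments of $S$ by $0$ or $4\pi$, so $G$ is admissible. The identity
$$
\sum_{\sigma,\tau\in\{\pm1\}}\sin\bigl(\mu(y+\sigma x+\tau\theta)\bigr)=4\sin(\mu y)\cos(\mu x)\cos(\mu\theta)
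$$
and $G_{-\mu}=G_\mu$ show that, for fixed $x,y,s$, the Fourier series of $G$ in $t$ is
$$
\frac1{4\pi}\sum_{\mu\in\Lambda}G_\mu(x,y)e^{i\mu(t-s)}.
$$
Now \eqref{modes} follows from Fubini's theorem.
\end{proof}

\subsection{The mass term}
For large $\kappa$ the kernel $G$ is small, and the term $\alpha u$ is a perturbation.

\begin{lem}\label{lem_K}
If $\kappa>160\pi|\alpha|$, then there is an admissible kernel $K$ with
\begin{equation}\label{resolvent}
(1+\alpha G)K=K(1+\alpha G)=G\qquad\text{on }L^2.
\end{equation}
The form $\langle Kg,g\rangle$ takes both signs on $C_c^\infty(X)$.
\end{lem}

\begin{proof}
We have $\int_Xe^{-\beta|x-x'|}\,dz'\leq2\cdot4\pi\cdot\frac2\beta=320\pi$. So Lemma~\ref{lem_G} and the triangle inequality give
$$
\int_X|G(z,z')|\,e^{-\beta|x'-y|}\,dz'\leq\frac{160\pi}\kappa\,e^{-\beta|x-y|}.
$$
By induction, the kernel of $G^{j+1}$ is bounded in modulus by $(160\pi/\kappa)^je^{-\beta|x-y|}$. It inherits symmetry and shift invariance from $G$. Hence $K=\sum_{j\geq0}(-\alpha)^jG^{j+1}$ is admissible and satisfies \eqref{resolvent}.

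Let $\phi=\eta(x)\cos(\mu t)$ with real $\eta\in C_c^\infty(0,\pi)$ and $\mu\in\Lambda$, and put $h=\partial_t^2\phi-\partial_x^2\phi$. Then $Gh=\phi$ by \eqref{modes} and Lemma~\ref{lem_mode}. For $g=h+\alpha\phi=(1+\alpha G)h$ we therefore have $Kg=\phi$, and
$$
\langle Kg,g\rangle=2\pi\int_0^\pi\bigl(|\eta'|^2+(\alpha-\mu^2)\eta^2\bigr)\,dx.
$$
This is negative if $\eta\neq0$ is fixed and $\mu$ is large. It is positive if $\mu$ is fixed and $\eta$ oscillates rapidly.
\end{proof}

\section{Existence part of Theorem~\ref{main}}\label{sec:existence}

Write $N(u)=|u|^{p-1}u$. We first solve $u=K(cN(u))$ with a coefficient $c(x)$ that decays slowly at infinity. As the decay becomes slower, translates of these coefficients converge to a constant, which can be scaled away.

\begin{thm}\label{integral}
Let $K$ be any admissible kernel such that $\langle Kg,g\rangle>0$ for some $g\in C_c^\infty(X)$. Then the equation $u=KN(u)$ has a nonzero solution $u\in L^2\cap L^\infty$.
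\end{thm}

\begin{proof}
Let $r=1+\frac1p\in(1,2)$. The dual exponent is $p+1$, and the inverse of $N$ is $v\mapsto|v|^{r-2}v$. Since $K(z,\cdot)\in L^{p+1}$ for each $z$, and by \eqref{young},
\begin{equation}\label{weak_pointwise}
f_j\rightharpoonup f\text{ in }L^r\quad\Longrightarrow\quad Kf_j\to Kf\text{ pointwise, with a uniform bound.}
\end{equation}
The constants $C,\delta,\delta'>0$ below do not depend on $n$.

\smallskip
\noindent\emph{Step 1: A weighted problem.} For $n\in\N$ put
$$
w_n(x)=e^{-|x|/n},\qquad Q_n(v)=\langle w_nK(w_nv),v\rangle,\qquad m_n=\sup_{\|v\|_r\leq1}Q_n(v).
$$
We have $m_1>0$ because $Q_1(g/w_1)>0$. Also $m_n\geq m_1$, because $Q_1(v)=Q_n(vw_1/w_n)$ and $w_1\leq w_n$.

If $v_j\rightharpoonup v$ in $L^r$, then $w_nK(w_nv_j)\to w_nK(w_nv)$ in $L^{p+1}$ by \eqref{weak_pointwise} and dominated convergence, and thus $Q_n(v_j)\to Q_n(v)$. The unit ball of $L^r$ is weakly sequentially compact, so $m_n$ is finite and is attained at some $v_n$, necessarily of norm $1$. The nonnegative functional $m_n\|v\|_r^2-Q_n(v)$ vanishes at $v_n$, and hence so does its derivative. Since $K$ is symmetric, this means
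$$
w_nK(w_nv_n)=m_n|v_n|^{r-2}v_n.
$$
Set $f_n=w_nv_n$, $u_n=Kf_n$ and $c_n=m_n^{-p}w_n^{p+1}$. Applying $N$ to the last equation and using $m_n\geq m_1$, we find
\begin{equation}\label{approx}
f_n=c_nN(u_n),\qquad0<\|f_n\|_r\leq1,\qquad0<c_n\leq C,\qquad\operatorname{Lip}(c_n)\leq\frac Cn.
\end{equation}

\smallskip
\noindent\emph{Step 2: Shifting.} By \eqref{young} and \eqref{approx}, the function $u_n$ is bounded and nonzero, and at every point
\begin{equation}\label{pointwise}
|u_n(z)|\leq C\int_Xe^{-\beta|x-y|}|u_n(\zeta)|^p\,d\zeta.
\end{equation}
So $\|u_n\|_\infty\leq C\|u_n\|_\infty^p$. As $p>1$, there are points $z_n$ with $|u_n(z_n)|\geq\delta$. Shifting $u_n$, $f_n$ and $c_n$ in $x$ by the same multiple of $2\pi$ preserves $u_n=Kf_n$, \eqref{approx} and \eqref{pointwise}. We may therefore assume $z_n\in[0,2\pi]\times\T$. Then \eqref{pointwise} at $z=z_n$ gives
\begin{equation}\label{nonzero}
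\int_Xe^{-\beta|y|}|u_n(\zeta)|^p\,d\zeta\geq\delta'.
\end{equation}

\smallskip
\noindent\emph{Step 3: The limit.} Along a subsequence, $f_n\rightharpoonup f$ in $L^r$ and $c_n(0)\to c\geq0$. By the Lipschitz bound in \eqref{approx}, $c_n(x)\to c$ for every $x$. By \eqref{weak_pointwise}, $u_n\to u:=Kf$ pointwise and boundedly. Dominated convergence in \eqref{nonzero} shows that $u\neq0$. Moreover $f_n=c_nN(u_n)\to cN(u)$ almost everywhere and boundedly, which identifies the weak limit as $f=cN(u)$.

Thus $u=cKN(u)$. In particular $c>0$, and $c^{1/(p-1)}u$ is the required solution. By \eqref{young} it lies in $L^r\cap L^\infty\subset L^2$.
\end{proof}

Now let $\kappa>160\pi|\alpha|$ be odd and let $K$ be the kernel from Lemma~\ref{lem_K}. Theorem~\ref{integral} applies to both $K$ and $-K$. For either sign it gives a nonzero $u\in L^2\cap L^\infty$ with $u=\pm KN(u)$. Applying $1+\alpha G$ and using \eqref{resolvent}, we obtain
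\begin{equation}\label{fixed}
u=Gf,\qquad f=\pm N(u)-\alpha u\in L^2.
\end{equation}
By \eqref{modes}, all frequencies of $u$ lie in $\Lambda$. So $u$ is $\frac{2\pi}\kappa$-antiperiodic, and also $2\pi$-antiperiodic because $\kappa$ is odd.

The smallest $|\mu|$ with $\hat u_\mu\neq0$ is at least $\frac\kappa2$. Letting $\kappa\to\infty$ therefore yields infinitely many distinct functions, even if translates are identified.

\section{Regularity part of Theorem~\ref{main}}\label{sec:regularity}

It remains to show that the functions just constructed solve \eqref{waveeq} in the stated sense. We start with the linear equation.

\begin{lem}\label{lem_reg}
Let $f\in L^2$ be $\frac{2\pi}\kappa$-antiperiodic in time and let $u=Gf$.
\begin{itemize}
\item[(i)] We have $\partial_tu\in L^2$.
\item[(ii)] If $\partial_tf\in L^2$, then $u\in H^2(\Gamma\times\T)$, the equation $\partial_t^2u-\partial_x^2u=f$ holds almost everywhere, and \eqref{cont}, \eqref{kirchhoff} hold for almost all $t$.
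\end{itemize}
\end{lem}

\begin{proof}
Both $u$ and $f$ have all their frequencies in $\Lambda$, and $\hat u_\mu=G_\mu\hat f_\mu$. So (i) follows from \eqref{mode_est} and Parseval's identity. From \eqref{mode_est}, $\hat u_\mu''=-\mu^2\hat u_\mu-\hat f_\mu$ and $|\mu|\geq\frac12$ we also get
$$
\mu^2\|\hat u_\mu\|_{L^2}+|\mu|\,\|\hat u_\mu'\|_{L^2}+\|\hat u_\mu''\|_{L^2}\leq C|\mu|\,\|\hat f_\mu\|_{L^2}.
$$
If $\partial_tf\in L^2$, the right-hand side is square summable, so $u=\sum_{\mu\in\Lambda}\hat u_\mu e^{i\mu t}$ converges in $H^2(\Gamma\times\T)$. Termwise differentiation gives the equation. Each term satisfies the vertex conditions by Lemma~\ref{lem_mode}. These pass to the sum, because the traces of a function and of its $x$-derivative at an endpoint of an edge $e$ define continuous maps $H^2(e\times\T)\to L^2(\T)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
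Let $u$ and $f$ be as in \eqref{fixed}. Since $N$ is odd, $f$ is $\frac{2\pi}\kappa$-antiperiodic, and Lemma~\ref{lem_reg}(i) gives $\partial_tu\in L^2$. As $u$ is bounded and $N\in C^1(\R)$, the chain rule yields
$$
\partial_tf=\bigl(\pm p|u|^{p-1}-\alpha\bigr)\partial_tu\in L^2.
$$
By Lemma~\ref{lem_reg}(ii), $u$ belongs to $H^1_c(\Gamma\times\T)\cap H^2(\Gamma\times\T)$, solves \eqref{waveeq} almost everywhere and satisfies the vertex conditions for almost all $t$. It is real and symmetric by construction.

Finally, multiply \eqref{waveeq} by an arbitrary $\phi\in H^1_c(\Gamma\times\T)$ and integrate by parts on each $e\times\T$. The boundary terms are absolutely summable by the trace and Cauchy-Schwarz inequalities. They cancel at each vertex, by \eqref{cont} for $\phi$ and \eqref{kirchhoff} for $u$. Hence $u$ is a weak solution in the sense of Definition~\ref{def_weak}.
\end{proof}

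\begin{rem}\label{decay}
The solutions satisfy $|u(x,t)|\leq Ce^{-\beta|x|/2}$. Indeed, $u=\pm KN(u)$ shows that $\sup_t|u(x,t)|$ is bounded by a convolution of two functions in $L^2(\R)$, so it tends to $0$ as $|x|\to\infty$. The weights $E_n(x)=e^{\beta\min(|x|,n)/2}$ satisfy $E_n(x)\leq E_n(y)e^{\beta|x-y|/2}$. Hence $\|E_nu\|_\infty\leq C_0\|E_n|u|^p\|_\infty$ with $C_0$ independent of $n$. Choose $R$ such that $C_0|u|^{p-1}\leq\frac12$ for $|x|\geq R$. Then
$$
\|E_nu\|_\infty\leq C_0e^{\beta R/2}\|u\|_\infty^p+\tfrac12\|E_nu\|_\infty.
$$
Absorbing the last term and letting $n\to\infty$ proves the claim.
\end{rem}

\end{document}
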